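\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\rd{\mathrm{d}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Vol{\operatorname{Vol}}
\def\vol{\mathrm{vol}}
\def\ul{\underline{\lambda}}

\title[Branches of Ginzburg--Landau solutions]{Analytic and global branches of solutions to the Ginzburg--Landau equations}
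\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg--Landau equations, nonminimal solutions, global bifurcation}
\subjclass[2020]{35Q56, 53C07, 58E07, 58J55}

\begin{document}

\begin{abstract}
On every Hermitian line bundle over every closed Riemannian manifold, infinitely many analytic branches of nonminimal, irreducible Ginzburg--Landau solutions bifurcate from the normal phase. The number of such solutions at fixed coupling grows at least as fast as in Weyl's law. If the first Betti number is zero, an eigenvalue of multiplicity $m$ gives at least $m$ branches, and it is the origin of a continuous path of solutions along which the coupling tends to infinity. An example on $T^2\times S^2$ shows that this global statement fails without the topological hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed, connected, oriented Riemannian manifold of dimension $N\geqslant2$, and let $(\cL,h)$ be a Hermitian line bundle over $X$. For $\tau,\kappa>0$, a unitary connection $\nabla$ and a section $\phi$ have the \emph{Ginzburg--Landau energy}
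\[
\cE_\tau(\nabla,\phi)=\frac12\int_X\Big(|F_\nabla|^2+|\nabla\phi|^2+\tfrac{\kappa^2}{2}\big(\tau-|\phi|^2\big)^2\Big)\vol_g .
\]
We fix $\kappa$ and treat $\tau$ as the parameter. Take $h$ antilinear in its first argument, and let $J(\nabla,\phi)=\Im h(\phi,\nabla\phi)$ be the current. The Euler--Lagrange equations are
\begin{equation}\label{eq:GL}
\rd^*F_\nabla+iJ(\nabla,\phi)=0,\qquad \nabla^*\nabla\phi=\kappa^2\big(\tau-|\phi|^2\big)\phi .
\end{equation}
A solution is \emph{irreducible} if $\phi\not\equiv0$, and \emph{nonminimal} if it is not an absolute minimizer of $\cE_\tau$. The solutions with $\phi\equiv0$ form the \emph{normal phase}. Fix one of them, $(\nabla^0,0)$. Up to gauge the others are $(\nabla^\alpha,0)$, where $\nabla^\alpha=\nabla^0+i\alpha$ and $\alpha$ lies in the space $\cH$ of real harmonic $1$-forms. Their gauge classes form a torus $\T$ of dimension $b=b_1(X)$.

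\smallskip

Nagy and Oliveira \cite{NO24} proved that, when $b=0$, irreducible solutions bifurcate from the normal phase at every eigenvalue of $(\nabla^0)^*\nabla^0$. They obtain one branch for each eigenvalue. It is defined only for small amplitude, and it may be discontinuous. For $b>0$ they obtain a bifurcating sequence of minimizers on K\"ahler manifolds with $\kappa^2\geqslant\frac12$, and they point out that the obstacle to the general case is the harmonic part of the connection. Bifurcation from the bottom of the spectrum on surfaces is studied in \cite{TS,CERS}. Variational methods have given nonminimal solutions at critical coupling, on trivial bundles \cite{PS} and on surfaces \cite{NO21}; in \cite{NO21} their number is shown to be unbounded as $\tau\to\infty$.

\smallskip

In this paper we remove the hypothesis $b=0$ from the existence of bifurcating branches, make the branches analytic, count them, and study their global continuation.

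\subsection*{Summary of main results}

Let $\lambda_1(\alpha)\leqslant\lambda_2(\alpha)\leqslant\dots$ be the eigenvalues of $\Delta_\alpha=(\nabla^\alpha)^*\nabla^\alpha$, repeated according to complex multiplicity. Put $\ul_k=\min_\T\lambda_k$, and $\ul_k=0$ for $k\leqslant0$. We write $\|\cdot\|$ for the $L^2$-norm, and fix an integer $\ell>\frac N2+1$.

Let $\cM$ be the closure of the set of irreducible solutions $(\nabla,\phi,\tau)$, modulo gauge and in the smooth topology; the limit $\tau=0$ is allowed. A \emph{bifurcation point} is a point of $\cM$ with $\phi\equiv0$. An \emph{analytic branch at $\Lambda$} is a family of smooth solutions
\begin{equation}\label{eq:branch}
(\nabla_t,\phi_t,\tau_t)=\big(\nabla^{\alpha_t}+it^2B_t,\ t\Phi_t,\ \mu_t/\kappa^2\big),\qquad \|\Phi_t\|=1,\qquad t\in(0,t_0),
\end{equation}
with $B_t$ coexact, such that $(\alpha_t,B_t,\Phi_t,\mu_t)$ is a convergent power series in a positive rational power of $t$, with values in $\cH\times L^2_\ell\times L^2_\ell\times\R$, and $\mu_0=\Lambda$.

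\begin{Mtheorem}\label{M:general}
For all $(X,g,\cL,h)$ there are numbers $\Lambda_1\leqslant\Lambda_2\leqslant\dots$, independent of $\kappa$, with
\begin{equation}\label{eq:bounds}
\ul_{k-\lfloor b/2\rfloor}\leqslant\Lambda_k\leqslant\ul_k ,
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item If $\Lambda$ occurs $m$ times in this sequence, then there are $m$ analytic branches at $\Lambda$, pairwise gauge inequivalent for each $t$. If $\Lambda>\Lambda_1$, they consist of nonminimal solutions.
\item Whenever $\kappa^2\tau>\Lambda_k$, equations \eqref{eq:GL} have at least $k$ gauge inequivalent irreducible solutions.
\item The number of gauge classes of nonminimal, irreducible solutions is at least
\[
\Big(\frac{\omega_N\Vol(X)}{(2\pi)^N}-o(1)\Big)(\kappa^2\tau)^{N/2}\qquad\text{as }\tau\to\infty,
\]
where $\omega_N$ is the volume of the unit ball in $\R^N$.
\item If $(\nabla^\alpha,0,\lambda/\kappa^2)$ is a bifurcation point, then there is $\Phi\neq0$ such that
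\begin{equation}\label{eq:nec}
\Delta_\alpha\Phi=\lambda\Phi\qquad\text{and}\qquad J(\nabla^\alpha,\Phi)\perp_{L^2}\cH .
\end{equation}
\end{enumerate}
\end{Mtheorem}

For $b=0$ we have $\Lambda_k=\lambda_k$. So an eigenvalue of multiplicity $m$ gives $m$ analytic branches, and they have the asymptotic form found in \cite{NO24}; see Remark~\ref{rem:form}. For $b>0$ the limiting connection cannot be prescribed. Indeed, on the trivial bundle over a flat torus, \eqref{eq:nec} fails for $\lambda=\lambda_1(\alpha)$ at every flat connection that is close, but not equivalent, to the trivial one.

\begin{Mtheorem}\label{M:global}
Let $b=0$, and let $\lambda$ be any eigenvalue of $\Delta_0$. There is a continuous path in $\cM$ that starts at $(\nabla^0,0,\lambda/\kappa^2)$ and along which $\tau\to\infty$. After the start, its points are irreducible, except possibly at a discrete set of times at which $\kappa^2\tau$ is a multiple eigenvalue of $\Delta_0$.
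\end{Mtheorem}

In other words, the unbounded case of Rabinowitz's alternative \cite{Ra} always occurs. This is in contrast with the Allen--Cahn equation, for which Andrade, Corona, Piccione and Yuan \cite{ACPY} give a criterion for two branches to close up into a loop.

One would like \eqref{eq:nec} to be sufficient for bifurcation, and one would like every $\Lambda_k$ to be the origin of an unbounded path. Both statements are true for $b=0$. Both are false in general.

\begin{Mtheorem}\label{M:example}
Let $\kappa^2\neq\frac12$, and let $\cL\to T^2\times S^2$ be the pullback of a line bundle of degree one on $T^2$. There are metrics $g'$ and $g''$ on $T^2\times S^2$ with the following properties.
\begin{enumerate}
\item For $g'$, condition \eqref{eq:nec} holds at some $(\alpha,\lambda_1(\alpha))$, but $(\nabla^\alpha,0,\lambda_1(\alpha)/\kappa^2)$ is not a bifurcation point.
\item For $g''$, every connected component of $\cM$ containing a point $(\nabla^\alpha,0,\lambda_1(\alpha)/\kappa^2)$ is compact. In particular, no branch at $\Lambda_1$ can be continued to $\tau=\infty$.
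\end{enumerate}
\end{Mtheorem}

Two questions remain open here. We do not know whether, for $b>0$, at least one bifurcating branch must be unbounded. Nor do we know whether the path in Main Theorem~\ref{M:global} can always avoid the normal phase after its start.

\begin{remark}
Several of our tools come from earlier work. The truncated potential and the space $L^2_1\cap L^p$ are those of Pigati and Stern \cite[Section~7]{PS}, who also proposed higher min--max constructions on the gauge quotient. Min--max with powers of the class $u$ below is used by Shibata \cite{Sh} to define widths and symplectic capacities. The blow-up along the normal phase is modelled on \cite{KM}. Finding bifurcation by constrained min--max, and counting with a cohomological index, are classical ideas \cite{Bo,FR}, and the use of disjoint balls in Section~\ref{ss:weyl} follows Gromov and Guth \cite{Gu}. Analyticity as a source of curves goes back to Dancer \cite{Da}; without it, curves need not exist \cite{To}. Finally, the principle that a circle symmetry makes all eigenvalues count with the same sign underlies the degree theories of Ize \cite{Iz} and Rybicki \cite{Ry}. We give a direct proof of the case we need.
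\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:theory} contains the compactness results and the blown-up equations. Main Theorems~\ref{M:general}, \ref{M:global} and \ref{M:example} are proved in Sections~\ref{sec:minmax}, \ref{sec:global} and \ref{sec:example}, respectively.

\section{Ginzburg--Landau theory on closed manifolds}\label{sec:theory}

Put $\mu=\kappa^2\tau$. Let $\cZ$ be the space of real coexact $1$-forms of class $L^2_1$, with norm $\|\rd a\|$, and let $\Pi_\cZ$, $\Pi_\cH$ be the Hodge projections. We work in Coulomb gauge, so that $\nabla=\nabla^0+iA$ with $A=\alpha+a\in\cH\oplus\cZ$. The remaining gauge group $\cG\cong U(1)\times\Z^b$ consists of the harmonic maps $X\to U(1)$. Modulo $\cG$ we may take $\alpha$ in a fixed bounded set. Equations \eqref{eq:GL} become
\begin{equation}\label{eq:coulomb}
\rd^*\rd a+J(\nabla,\phi)=0,\qquad \Delta_0\phi-2iA\cdot\nabla^0\phi+|A|^2\phi+\kappa^2|\phi|^2\phi=\mu\phi .
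\end{equation}
Since $\rd^*J=\Im h(\phi,\nabla^*\nabla\phi)$, the second equation forces $J$ to be coclosed. Thus, as in \cite{CERS,NO24}, it is enough to impose the $\cH$- and $\cZ$-components of the first.

Fix an integer $q\geqslant3$ with $p=2q>N$, and let $\cX$ be the space of sections of class $L^2_1\cap L^p$. For $M>0$ set
\[
W(y)=\tfrac{\kappa^2}{2}\Big(y^2+M^2\big(y/M-1\big)_+^q\Big),\qquad y\geqslant0 .
\]
This function is convex and increasing, and
\begin{equation}\label{eq:W}
y^q\leqslant C_M\big(y+W(y)\big),\qquad W(y)\leqslant C_M(y^2+y^q),\qquad yW'(y)\leqslant C_0W(y).
\end{equation}
By scaling, $C_0\geqslant1$ is independent of $M$. On $\cH\times\cZ\times\cX$ define
\[
G(\alpha,a,\phi)=\|\rd a\|^2+\|\nabla\phi\|^2+\int_XW(|\phi|^2),\qquad f_\mu=G-\mu\|\phi\|^2 .
\]
As $p>N$, multiplication $L^2_1\times L^p\to L^2$ is bounded, so these functions are $C^1$. If $\cE^0_\tau$ is the energy of the normal phase, then
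\begin{equation}\label{eq:compare}
2(\cE_\tau-\cE^0_\tau)\leqslant f_\mu,\qquad\text{with equality if }|\phi|^2\leqslant M .
\end{equation}

\begin{lemma}\label{lem:reg}
If $0<\tau\leqslant M$, then the critical points of $f_\mu$ are exactly the smooth solutions of \eqref{eq:coulomb}, and they satisfy $|\phi|^2\leqslant\tau$. Solutions with $\alpha$ and $\tau$ bounded are bounded in every $C^k$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, nondecreasing and eventually constant, with $\chi=0$ on $[0,\tau]$ and $\chi>0$ on $(\tau,\infty)$. Test the equation for $\phi$ with $\chi(|\phi|^2)\phi$. The gradient term is nonnegative, so
\[
\int_X\big(W'(|\phi|^2)-\mu\big)\chi(|\phi|^2)|\phi|^2\leqslant0 .
\]
Since $W'(y)\geqslant\kappa^2y$, this gives $|\phi|^2\leqslant\tau$. The same test applies to smooth solutions of \eqref{eq:coulomb}. In either case the truncation is inactive.

Testing with $\phi$ and with $a$ gives $\|\nabla\phi\|^2\leqslant\mu\tau\Vol(X)$ and $\|\rd a\|^2\leqslant\sqrt\tau\,\|\nabla\phi\|\|a\|$. Hence $A$ and $\nabla^0\phi$ are bounded in $L^2$.

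Suppose that they are bounded in $L^r$, where $2\leqslant r<\infty$. Then so is $J$, and $\rd^*\rd a=-\Pi_\cZ J$ bounds $a$ in $L^r_2$. Thus $A$ is bounded in $L^{r'}$ for each finite $r'>r$ with $\frac1{r'}\geqslant\frac1r-\frac2N$. The second equation in \eqref{eq:coulomb} then bounds $\phi$ in $L^{r''}_2$, where $\frac1{r''}=\frac1r+\frac1{r'}<1$. By the Gagliardo--Nirenberg inequality
\[
\|\nabla^0\phi\|_{L^{2r''}}^2\leqslant C\|\phi\|_{L^\infty}\|\phi\|_{L^{r''}_2},
\]
we may replace $r$ by $2r''$. This lowers $\frac1r$ by $\frac1N$ while $r<\frac N2$, and afterwards multiplies $r$ by any factor less than $2$. So every finite $r$ is reached, and Schauder estimates complete the proof.
\end{proof}

\begin{lemma}\label{lem:PS}
Let $x_n=(\alpha_n,a_n,\phi_n)$. If $\alpha_n$, $\mu_n$ and $G(x_n)$ are bounded and $Df_{\mu_n}(x_n)\to0$, then $(x_n)$ has a convergent subsequence.
\end{lemma}

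\begin{proof}
The bound on $G$ controls $a_n$ in $L^2_1$ and $\phi_n$ in $L^p$, hence $A_n\phi_n$ and $\nabla^0\phi_n$ in $L^2$. Pass to a weak limit $x=(\alpha,a,\phi)$, with $\phi_n\to\phi$ almost everywhere and in $L^{p'}$ for all $p'<p$. Since $p>N$, Rellich's theorem shows that $A_n(\phi_n-\phi)$, $(A_n-A)\phi_n$ and $A_n\phi_n-A\phi$ tend to zero in $L^2$. Therefore
\begin{align*}
o(1)&=\tfrac12Df_{\mu_n}(x_n)(x_n-x)\\
&=\|\rd(a_n-a)\|^2+\|\nabla^0(\phi_n-\phi)\|^2+\int_XW'(|\phi_n|^2)\Re h(\phi_n,\phi_n-\phi)+o(1).
\end{align*}
By convexity the integral is at least $\frac12\int_X\big(W(|\phi_n|^2)-W(|\phi|^2)\big)$, whose lower limit is nonnegative by Fatou's lemma. So the two norms tend to zero, and $W(|\phi_n|^2)\to W(|\phi|^2)$ in $L^1$. By \eqref{eq:W} and Vitali's theorem, $\phi_n\to\phi$ in $L^p$.
\end{proof}

\subsection{The blown-up equations}

For $\phi\not\equiv0$ put $s=\|\phi\|^2$, $\phi=\sqrt s\,\Phi$ and $a=sB$. With $\nabla=\nabla^\alpha+isB$, equations \eqref{eq:coulomb} read
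\begin{equation}\label{eq:blowup}
\rd^*\rd B+J(\nabla,\Phi)=0,\qquad\nabla^*\nabla\Phi+s\kappa^2|\Phi|^2\Phi=\mu\Phi,\qquad\|\Phi\|=1 .
\end{equation}
These make sense at $s=0$. Let $\cS$ be the set of smooth solutions $(\alpha,B,\Phi,\mu,s)$ with $s\geqslant0$, modulo $\cG$. Its points with $s>0$ are the irreducible solutions of \eqref{eq:GL}. Its points with $s=0$ are the normalized solutions of \eqref{eq:nec}, with $B$ determined by $\alpha$ and $\Phi$. We call
\[
(\alpha,B,\Phi,\mu,s)\mapsto\big(\nabla^\alpha+isB,\sqrt s\,\Phi,\mu/\kappa^2\big)
\]
the \emph{blow-down map}.

\begin{lemma}\label{lem:S}
The function $\mu:\cS\to[0,\infty)$ is proper for the smooth topology. Near each of its points, $\cS$ is the image of a semianalytic subset of some $\R^n$ under an analytic embedding into $\cH\times L^2_\ell\times L^2_\ell\times\R^2$.
\end{lemma}

\begin{proof}
If $\mu$ is bounded, then Lemma~\ref{lem:reg} bounds $s$, $sB$ and $s|\Phi|^2$ in every $C^k$. The second equation in \eqref{eq:blowup} is then a linear elliptic equation for $\Phi$ with uniformly smooth coefficients. So $\Phi$ is bounded in every $C^k$, and by the first equation so is $B$. This proves properness.

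Near a point $(\alpha_0,B_0,\Phi_0,\mu_0,s_0)$, fix the phase by requiring $\langle\Phi_0,\Phi\rangle>0$. Equations \eqref{eq:blowup}, with the first projected to the coclosed forms, define a polynomial map from $L^2_\ell$ to $L^2_{\ell-2}$. Its derivative is Fredholm, being $\rd^*\rd\oplus\Delta_0$ up to lower order terms and finitely many dimensions. By the analytic implicit function theorem, its zero set is locally the zero set of an analytic map on a finite dimensional analytic submanifold. These zeros are smooth by elliptic regularity, and $\cS$ is the part where $s\geqslant0$.
\end{proof}

We use two properties of a semianalytic set $Z$; see \cite{Lo,BM}. It is locally path connected. Moreover, for each $z\in\overline Z$ there is an analytic arc $\gamma$ with $\gamma(0)=z$ and $\gamma(r)\in Z$ for small $r>0$ (curve selection).

\begin{lemma}\label{lem:simple}
Suppose that $\lambda_k(\alpha_0)$ is simple. Replace the first equation in \eqref{eq:blowup} by its $\cZ$-component. For $(s,\alpha)$ near $(0,\alpha_0)$, the resulting system has a locally unique solution $(B,\Phi,\mu)$, up to phase, near the one given by $\lambda_k(\alpha_0)$. It depends smoothly on $s$, $\alpha$ and any parameters in the metric. Along it, let
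\[
U(s,\alpha)=s\|\rd B\|^2+\|\nabla\Phi\|^2+\tfrac{s\kappa^2}2\|\Phi\|_{L^4}^4 .
\]
Then $\cS$ is locally the set $\{s\geqslant0,\ \partial_\alpha U=0\}$, and
\begin{equation}\label{eq:U}
U(0,\alpha)=\lambda_k(\alpha),\qquad\partial_sU(0,\alpha)=\tfrac{\kappa^2}2\|\Phi\|_{L^4}^4-\|\rd B\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Allow $\mu\in\C$; pairing the second equation with $\Phi$ shows that $\mu$ is real for any solution. At $s=0$ the linearization in $(B,\Phi,\mu)$, with $\dot\Phi\perp\Phi$, is triangular. Its diagonal entries are the isomorphisms $\rd^*\rd$ and $(\dot\Phi,\dot\mu)\mapsto(\Delta_\alpha-\mu)\dot\Phi-\dot\mu\Phi$. So the implicit function theorem applies.

When $U$ is differentiated, the variations of $B$ and $\Phi$ drop out by the equations already solved. This gives $\partial_\alpha U=2\Pi_\cH J$. At $s=0$ it also gives $\partial_sU=\|\rd B\|^2+2\langle J,B\rangle+\frac{\kappa^2}2\|\Phi\|^4_{L^4}$, and $\langle J,B\rangle=-\|\rd B\|^2$.
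\end{proof}

\begin{remark}
At a simple eigenvalue, \eqref{eq:nec} says that $\alpha$ is a critical point of $\lambda_k$. If this critical point is nondegenerate, the implicit function theorem applied to $\partial_\alpha U=0$ gives a unique branch, with $\alpha_t=\alpha+O(t^2)$.
\end{remark}

\section{Solutions on arbitrary manifolds through bifurcations}\label{sec:minmax}

\subsection{The min--max values}

Consider the Banach manifolds
\[
\cB=\big(\cH\times\cZ\times(\cX\setminus0)\big)/\cG,\qquad\cB_s=\{\|\phi\|^2=s\}\subset\cB,\qquad\cP=\big(\cH\times\{\Phi\in\cX:\|\Phi\|=1\}\big)/\cG .
\]
On $\cP$ we have the Rayleigh quotient $R(\alpha,\Phi)=\|\nabla^\alpha\Phi\|^2$.

The characters $\varrho$ of $\cG$ that restrict to the identity on the constants form a connected torus. Hence the line bundles they define on $\cB$, or on $\cP$, all have the same first Chern class $u$. We use singular cohomology with rational coefficients. The class $u$ is compatible with the natural maps between these spaces, and it restricts to the hyperplane class on the projective space of any finite dimensional space of sections over a fixed $\alpha$.

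Say that a continuous complex function $L$ of the fields has \emph{weight one} if $L(\gamma\cdot x)=\varrho(\gamma)L(x)$ for all $\gamma\in\cG$ and some such $\varrho$. It is then a section of the corresponding line bundle. The Euler class of a direct sum gives the following criterion.
\begin{equation}\label{eq:euler}
\text{If $n$ functions of weight one have no common zero on a set $O$, then $u^n|_O=0$.}
\end{equation}

For a function $f$ on one of these spaces, let
\[
c_k(f)=\inf\big\{c:u^{k-1}|_{\{f<c\}}\neq0\big\},\qquad\text{and define}\qquad\Lambda_k=c_k(R).
\]
If $c>\Lambda_k$, then $u^{k-1}$ is nonzero on some singular cycle in $\{R<c\}$, and thus on a compact subset $K$ of $\{R<c\}$. By \eqref{eq:W},
\begin{equation}\label{eq:test}
G(\alpha,0,\sqrt s\,\Phi)\leqslant sR(\alpha,\Phi)+Cs^2\qquad\text{for $[\alpha,\Phi]\in K$ and $s\leqslant1$,}
\end{equation}
where $C$ depends on $K$ and $M$.

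\begin{lemma}\label{lem:bounds}
The inequalities \eqref{eq:bounds} hold.
\end{lemma}

\begin{proof}
If $c>\lambda_k(\alpha)$, then $\{R<c\}$ contains the $\C\P^{k-1}$ spanned by the first $k$ eigensections of $\Delta_\alpha$. So $\Lambda_k\leqslant\ul_k$.

Let $j=k-\lfloor b/2\rfloor$. We may assume that $j\geqslant2$, since $R\geqslant\ul_1\geqslant0$. Let $c<\ul_j$. Dividing by the elements of $\cG$ that equal $1$ at a base point, we regard the $L^2$-sections of $\cL$ as a Hilbert bundle over $\T$. Cover $\T$ by finitely many open sets, each carrying a smooth spectral subbundle $E_i$ of rank at most $j-1$ that contains all eigensections with eigenvalue below $c$. After shrinking these sets, we can choose a finite dimensional space $\Gamma$ of smooth sections of the Hilbert bundle whose orthogonal projections span every fibre of every $E_i$.

In $\P(E_i)\times\Gamma^{k-1}$, the equations $\langle e_1(\alpha),\Phi\rangle=\dots=\langle e_{k-1}(\alpha),\Phi\rangle=0$ define a submanifold of real codimension $2(k-1)$. We have
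\[
\dim\P(E_i)\leqslant b+2(j-2)<2(k-1),
\]
so the projection of this submanifold to $\Gamma^{k-1}$ has measure zero. Choose $(e_1,\dots,e_{k-1})$ outside all these projections. If $R(\alpha,\Phi)<c$, then $(c-\Delta_\alpha)_+\Phi$ is a nonzero element of some $E_i$. Hence the $k-1$ functions $\langle e_l(\alpha),(c-\Delta_\alpha)_+\Phi\rangle$, which have weight one, have no common zero on $\{R<c\}$. By \eqref{eq:euler}, $\Lambda_k\geqslant c$.
\end{proof}

\begin{lemma}\label{lem:LS}
Let $f$ be either $G/s$ on $\cB_s$, or $f_\mu$ on $\cB$. Let $k\leqslant k'$, and suppose that $c_{k'}(f)$ is finite in the first case and negative in the second. Then $f$ has at least $k'-k+1$ critical points with values in $\{c_k(f),\dots,c_{k'}(f)\}$.
\end{lemma}

\begin{proof}
Use the $\cG$-invariant Finsler norm $\|\dot\alpha\|+\|\rd\dot a\|+\|\nabla^\alpha\dot\phi\|+\|\dot\phi\|_{L^p}$ and its quotient. The manifold $\cB_s$ is complete. So is $\{f_\mu\leqslant c\}\subset\cB$ for $c<0$, because $f_\mu\geqslant0$ where $\phi\equiv0$. Both functions are bounded below, and $G$ is bounded on their sublevel sets.

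Lemma~\ref{lem:PS} gives the Palais--Smale condition at the levels in question. In the constrained case, the approximate Lagrange multipliers $\mu_n=\frac1{2s}DG(x_n)(0,0,\phi_n)$ are bounded by \eqref{eq:W}.

The deformation lemma \cite{Pa}, \cite[Section~II.3]{St} now says the following. Given a neighbourhood $O$ of the critical set at level $c$, there are $\varepsilon>0$ and a map $\eta$, homotopic to the identity, that sends $\{f<c+\varepsilon\}\setminus O$ into $\{f<c-\varepsilon\}$. Taking $O=\emptyset$ shows that each $c_j(f)$ is a critical value.

Suppose that $c=c_j(f)=c_{j+1}(f)$, and that the critical set at this level is finite. Choose $O$ open with $u|_O=0$. Then $\{f<c+\varepsilon\}$ is covered by $O$ and the open set $\eta^{-1}\{f<c-\varepsilon\}$, on which $u^{j-1}=0$. So $u^j$ vanishes on $\{f<c+\varepsilon\}$, a contradiction. Thus either the levels are distinct, or there are infinitely many critical points.
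\end{proof}

\begin{lemma}\label{lem:limit}
For fixed $M$ and $k$, we have $c_k\big(G/s|_{\cB_s}\big)\to\Lambda_k$ as $s\to0$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:test}. For the lower bound, suppose that $G<cs$ at a point of $\cB_s$. Then $\|\rd a\|\leqslant\sqrt{cs}$, and $\|\phi\|_{L^p}^p\leqslant Cs$ by \eqref{eq:W}. Hence $\|a\phi\|\leqslant Cs^{1/2+1/p}$. So the map $[\alpha,a,\phi]\mapsto[\alpha,\phi/\sqrt s]$ sends $\{G/s<c\}$ into $\{R<(\sqrt c+Cs^{1/p})^2\}$. If $c<\Lambda_k$, then $u^{k-1}$ vanishes on the latter set for small $s$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M:general}, parts (1), (2) and (4)]
(1) Let $\Lambda=\Lambda_k=\dots=\Lambda_{k+m-1}$, and take $M=C_0(\Lambda+1)/\kappa^2$. By Lemmas~\ref{lem:LS} and~\ref{lem:limit}, for each small $s$ there are $m$ distinct critical points of $G$ on $\cB_s$ with $G/s=\Lambda+o(1)$. Each is a critical point of some $f_\mu$. Testing with $\phi$ gives
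\[
0<\mu s=\|\nabla\phi\|^2+\int_X|\phi|^2W'(|\phi|^2)\leqslant C_0G\leqslant\kappa^2Ms .
\]
By Lemma~\ref{lem:reg} these are $m$ distinct points of $\cS$, and by Lemma~\ref{lem:S} they stay in a compact set as $s\to0$. Consequently
\[
\mu-G/s=\tfrac{s\kappa^2}2\|\Phi\|_{L^4}^4-s\|\rd B\|^2=O(s),
\]
and so $\mu\to\Lambda$.

Now consider
\[
Z=\big\{(x_1,\dots,x_m)\in\cS^m:\ s(x_1)=\dots=s(x_m)>0,\ x_i\neq x_j\text{ for }i\neq j\big\}.
\]
Its closure contains a point all of whose entries have $s=0$ and $\mu=\Lambda$. Use the charts of Lemma~\ref{lem:S} at these entries, with the same chart for equal entries. In the product chart $Z$ is semianalytic. Curve selection gives an analytic arc $(x_1(r),\dots,x_m(r))$ that starts at this point and lies in $Z$ for $r>0$. After an analytic change of parameter, $s=r^\nu$ for some integer $\nu\geqslant1$. Setting $t=\sqrt s$ gives the $m$ branches.

Along these branches $\cE_\tau-\cE^0_\tau\to0$. The function $\tau\mapsto\inf(\cE_\tau-\cE^0_\tau)$ is nonincreasing, and by \eqref{eq:compare} and \eqref{eq:test} it is negative for $\kappa^2\tau>\Lambda_1$. So if $\Lambda>\Lambda_1$, the solutions are nonminimal for small $t$.

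(2) Take $M=\tau$. If $\mu>\Lambda_k$, then \eqref{eq:test} with small $s$ shows that $c_k(f_\mu)<0$. Apply Lemmas~\ref{lem:LS} and~\ref{lem:reg}.

(4) By Lemma~\ref{lem:S}, a sequence of irreducible solutions that converges to the bifurcation point has a subsequence that converges in $\cS$. The limit has $s=0$ and $\mu=\lambda$, so it satisfies \eqref{eq:nec}.
\end{proof}

\begin{remark}\label{rem:form}
Let $b=0$. Along a branch \eqref{eq:branch} at $\lambda$ we have $(\Delta_0-\mu_t)\Phi_t=O(t^2)$. So the part of $\phi_t$ orthogonal to $\ker(\Delta_0-\lambda)$ is $O(t^3)$. Pairing \eqref{eq:blowup} with the projection of $\Phi_t$ to this kernel gives
\[
\mu_t=\lambda+t^2\big(\kappa^2\|\Phi_0\|_{L^4}^4-2\|\rd B_0\|^2\big)+o(t^2).
\]
These are the orders in the expansion of \cite{NO24}. The coefficient of $t^2$ can be negative when $\kappa$ is small.
\end{remark}

\begin{remark}
In the K\"ahler setting of \cite[Section~3.1]{NO24}, part (1) gives an analytic branch at the bottom of the spectrum for every $\kappa$. On a surface of genus $\mathsf g$ with $\deg\cL=d\geqslant0$, the minimum set of $R$ is $\mathrm{Sym}^dX$, on which $u^d\neq0$. So $\Lambda_1=\dots=\Lambda_{d+1}$, and there are at least $d+1$ such branches. If $d>2\mathsf g-2$, then $\ul_{d-\mathsf g+2}>\Lambda_{d+1}$ by Riemann--Roch. Hence the shift $\lfloor b/2\rfloor$ in \eqref{eq:bounds} cannot be reduced.
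\end{remark}

\subsection{Counting nonminimal solutions}\label{ss:weyl}

\begin{lemma}\label{lem:ball}
There is $\varepsilon_0>0$ such that, for large $\tau$, every geodesic ball $D$ of radius $\tau^{-1/2}$ has a function $L_D$ of weight one with the following property. If $L_D(\nabla,\phi)=0$, then $D$ contributes at least $\varepsilon_0\tau^{2-N/2}$ to $\cE_\tau(\nabla,\phi)$.
\end{lemma}

\begin{proof}
Identify $D$ with the Euclidean unit ball by rescaled normal coordinates, and trivialize $\cL$ over it. Write $\nabla=\rd+iA$ and $\phi=\sqrt\tau\,\psi$. The energy in $D$ is uniformly comparable to $\tau^{2-N/2}e$, where
\[
e=\int\Big(|\rd A|^2+|(\rd+iA)\psi|^2+\big(1-|\psi|^2\big)^2\Big)
\]
is computed on the unit ball. Let $\theta$ be the real function of mean zero that minimizes $\|A-\rd\theta\|$. By the Poincar\'e inequality for forms \cite{IL}, $\|A-\rd\theta\|\leqslant C\|\rd A\|$.

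Define $L_D=\int e^{i\theta}\psi$. A gauge transformation $e^{i\vartheta}$ multiplies $L_D$ by $e^{i\bar\vartheta}$, where $\bar\vartheta$ is the mean of $\vartheta$ over the ball. So $L_D$ has weight one. If $L_D=0$ and $e\leqslant1$, then the $L^1$ Poincar\'e inequality gives
\[
\|\psi\|_{L^1}\leqslant C\|\rd(e^{i\theta}\psi)\|_{L^1}\leqslant C\big(\|(\rd+iA)\psi\|+\|A-\rd\theta\|\,\|\psi\|\big)\leqslant C\sqrt e .
\]
Also $\|1-|\psi|\|_{L^1}\leqslant C\sqrt e$. Adding these two estimates bounds $e$ from below.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M:general}, part (3)]
Take $M=\tau$, and fix a small $\delta>0$. For large $\tau$ there are $n=\lfloor\delta\tau^{N/2}\rfloor$ disjoint balls of radius $\tau^{-1/2}$. By Lemma~\ref{lem:ball} and \eqref{eq:euler}, $u^n=0$ on $\{\cE_\tau<n\varepsilon_0\tau^{2-N/2}\}$. In view of \eqref{eq:compare}, for $k>n$ the solutions at level $c_k(f_\mu)$ therefore have energy at least $\frac12\delta\varepsilon_0\tau^2$.

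On the other hand, $\inf\cE_\tau=o(\tau^2)$. To see this, test with $(\nabla^0,\sqrt\tau\,\psi)$, where $\psi$ is a fixed smooth section with $\int_X(1-|\psi|^2)^2$ as small as we please. Such sections are obtained by normalizing a transverse section outside a small neighbourhood of its zero set.

So for large $\tau$ the solutions at the levels with $k>n$ are nonminimal. By Lemma~\ref{lem:LS} and \eqref{eq:bounds} there are at least $\#\{k:\lambda_k(0)<\kappa^2\tau\}-n$ of them. Apply Weyl's law to $\Delta_0$, and let $\delta\to0$.
\end{proof}

\section{Global branches}\label{sec:global}

In this section $b=0$. Then $\cS\cap\{s=0\}$ is the disjoint union, over the eigenvalues $\lambda$ of $\Delta_0$, of the connected sets $P_\lambda\cong\P(\ker(\Delta_0-\lambda))$.

\begin{lemma}\label{lem:degree}
The connected component of $\cS$ that contains $P_\lambda$ is not compact.
\end{lemma}

\begin{proof}
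We first eliminate $B$. For $s\geqslant0$ and $\Phi\in L^2_\ell$, the equation
\[
\rd^*\rd B+s\Pi_\cZ(|\Phi|^2B)=-\Pi_\cZ J(\nabla^0,\Phi)
\]
has a unique coexact solution $B(s,\Phi)\in L^2_{\ell+1}$, because the operator on the left is positive and is a compact perturbation of $\rd^*\rd$. The solution is continuous in $(s,\Phi)$. Testing with $B$ and using elliptic estimates shows that it is bounded on bounded sets. The same then holds for
\[
\cN(s,\Phi)=-2iB\cdot\nabla^0\Phi+s|B|^2\Phi+\kappa^2|\Phi|^2\Phi\in L^2_{\ell-1}.
\]

Let $Y=\{\Phi\in L^2_\ell:\|\Phi\|=1\}/U(1)$ and $\Omega=Y\times\C\times[0,\infty)$. We identify $\cS$ with the zero set in $\Omega$ of
\[
\sigma(\Phi,\mu,s)=(\Delta_0-\mu)\Phi+s\cN(s,\Phi).
\]
Allowing complex $\mu$ adds no zeros, since $\langle\Phi,\cN\rangle$ is real.

Suppose that the component $C$ containing $P_\lambda$ is compact. By Lemma~\ref{lem:S}, $\cS$ is closed and locally connected. So there is a bounded open set $O\subset\Omega$ with $C\subset O$ and $\overline O\cap\cS=C$.

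Let $V_n$ be the span of the first $n$ eigensections, and let $\pi_n$ be the orthogonal projection onto it. Then $\sigma_n=\pi_n\sigma$ is a continuous section of $\cO(1)\otimes V_n$ over $\P(V_n)\times\C\times[0,\infty)$. We claim that for large $n$ it has no zeros on $\partial O$. Define the Sobolev norms by powers of $1+\Delta_0$, so that each $\pi_n$ has norm one. A sequence of such zeros, with $n\to\infty$, would satisfy
\[
\Delta_0\Phi_n=\mu_n\Phi_n-s_n\pi_n\cN(s_n,\Phi_n).
\]
It would thus be bounded in $L^2_{\ell+1}$, and a subsequence would converge in $\Omega$ to a point of $\cS\cap\partial O$. There is no such point, so the claim holds.

Fix a large $n$. For each $s$, the section $\sigma_n(\cdot,\cdot,s)$ of a complex bundle of rank $n$ over the complex $n$-fold $\P(V_n)\times\C$ has an algebraic number of zeros in the slice of $O$. By the claim and homotopy invariance, this number is independent of $s$. It vanishes for large $s$, as $O$ is bounded.

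At $s=0$ the section is $(\Delta_0-\mu)\Phi$. Its zeros in $O$ are the sets $P_{\lambda'}$ that lie in $C$. Perturb $\Delta_0|_{V_n}$ slightly, so that its eigenvalues become simple. Each such $P_{\lambda'}$ splits into $\dim_\C\ker(\Delta_0-\lambda')$ zeros. At each of them the linearization $(\dot\Phi,\dot\mu)\mapsto(\Delta_0-\mu)\dot\Phi-\dot\mu\Phi$ of the perturbed section is complex linear and invertible, so each counts $+1$. The total is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M:global}]
Let $C$ be the component in Lemma~\ref{lem:degree}. By Lemma~\ref{lem:S} it is locally path connected, and $\mu$ is proper on it. So $C$ has a locally finite cover by open, relatively compact, path connected sets. The intersection graph of this cover is connected, locally finite and infinite. By K\H{o}nig's lemma it contains a ray starting at any given vertex. Following such a ray, we get a path in $C$ that starts on $P_\lambda$ and has $\mu\to\infty$.

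This path visits each $P_{\lambda'}$ during a compact set of times. Discard the part before its last visit to $P_\lambda$. If it later reaches some $P_{\lambda'}$, take the first time this happens and delete the part from then until its last visit to $P_{\lambda'}$. Continue inductively. The blow-down map collapses each $P_{\lambda'}$ to a point, so the result is a continuous path of solutions of \eqref{eq:GL}. It has $\tau\to\infty$, and it meets the normal phase at most once for each eigenvalue.

Finally, suppose that it meets the normal phase at a simple eigenvalue $\lambda'\neq\lambda$. By Lemma~\ref{lem:simple}, near the point $P_{\lambda'}$ the set $\cS$ is a single arc, parametrized by $s\in[0,s_0)$. The incoming and outgoing parts of the path therefore pass through a common point with $s>0$, and we delete the piece between them.
\end{proof}

\section{Bounded branches on $T^2\times S^2$}\label{sec:example}

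Let $(x,y)$ be coordinates on $T^2=\R^2/\Z^2$, and let $g_{S^2}$ be the round metric of area one. For small $\delta$ and $\epsilon$, consider
\[
g=\rho(x)(\rd x^2+\rd y^2)+w(x)g_{S^2},\qquad\rho=1+\delta\cos4\pi x,\qquad w=1+\epsilon v(x).
\]
Here $v$ is a real trigonometric polynomial of mean zero, to be chosen below. Sections of $\cL$ are functions on $\R^2\times S^2$ that are $1$-periodic in $y$ and satisfy $\phi(x+1,y)=e^{2\pi iy}\phi(x,y)$.

Let $\zeta(x)$ be the function such that $\zeta'$ is a constant multiple of $\rho/w$, and $\zeta(x)-x$ is periodic with mean zero. The form $\zeta'\,\rd x\wedge\rd y$ is harmonic, and $\cH$ is spanned by $\rd y$ and $w^{-1}\rd x$. So the normal phase connections are
\[
\rd-2\pi i(\zeta(x)-\xi)\,\rd y+i\eta\,w^{-1}\rd x,\qquad\xi,\eta\in\R .
\]
At $\delta=\epsilon=0$ we have $\lambda_1=2\pi$ and $\lambda_2=6\pi$ on all of $\T$. Hence $\lambda_1<4\pi<\lambda_2$ for small $\delta$ and $\epsilon$, and Lemma~\ref{lem:simple} gives a smooth function $U$ on all of $\T$, for small $(s,\delta,\epsilon)$. Translations in $y$ are isometries, and up to gauge they shift $\eta$ and fix $\xi$. Thus $U=U(s,\xi;\delta,\epsilon)$, and we may compute at $\eta=0$.

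\begin{lemma}\label{lem:expansion}
Let $\kappa^2\neq\frac12$, and let $V$ be a real trigonometric polynomial of mean zero. There are a constant $c\neq0$ and a choice of $v$ such that, uniformly in $\xi$,
\begin{equation}\label{eq:expansion}
\partial_\xi U=-c\,s\delta\sin4\pi\xi+\epsilon V'(\xi)+O\Big(\big(|s\delta|+|\epsilon|\big)\big(|s|+|\delta|+|\epsilon|\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
At $s=0$ the first eigensection is $\Phi=\sum_{n\in\Z}\psi(x-n)e^{2\pi iny}$, where $\psi$ minimizes
\begin{equation}\label{eq:1d}
\int_\R w\big(\psi'^2+4\pi^2(\zeta-\xi)^2\psi^2\big)\rd x\ \Big/\ \int_\R w\rho\,\psi^2\,\rd x .
\end{equation}
Indeed, this gives an eigensection whose eigenvalue is close to $2\pi$.

\emph{The term in $s\delta$.} Let $\epsilon=0$. Then $\zeta=x+\frac\delta{4\pi}\sin4\pi x$, and the minimizer solves $\psi'=-2\pi(\zeta-\xi)\psi$. So $\lambda_1=2\pi$ for all $\xi$, and $\Phi$ is proportional to
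\[
e^{\frac\delta{8\pi}\cos4\pi x}\,\Theta,\qquad\Theta=\sum_{n\in\Z}e^{-\pi(x-\xi-n)^2}e^{2\pi iny}.
\]
It satisfies $\nabla_y\Phi=i\nabla_x\Phi$. Hence $J=\frac12*\rd|\Phi|^2$ and $*\rd B=\frac12(|\Phi|^2-1)$, where $*$ is the Hodge star of $(T^2,\rho(\rd x^2+\rd y^2))$. With $Q=\|\Phi\|_{L^4}^4$, formula \eqref{eq:U} becomes Abrikosov's expression (cf.\ \cite{TS,CERS})
\[
\partial_sU|_{s=0}=\tfrac14\big((2\kappa^2-1)Q+1\big),\qquad Q=\frac{\int\rho\,e^{\frac\delta{2\pi}\cos4\pi x}|\Theta|^4\,\rd x\,\rd y}{\big(\int\rho\,e^{\frac\delta{4\pi}\cos4\pi x}|\Theta|^2\,\rd x\,\rd y\big)^2}.
\]
Integrating in $y$ gives
\[
\int_0^1|\Theta|^2\rd y=\sum_ne^{-2\pi(x-\xi-n)^2},\qquad\int_0^1|\Theta|^4\rd y=\sum_nC_n\,e^{-4\pi(x-\xi-n/2)^2},
\]
where $C_n>0$ depends only on the parity of $n$. Therefore the mean of $\cos4\pi x$ is $e^{-2\pi}\cos4\pi\xi$ with respect to the weight $|\Theta|^2$, and $e^{-\pi}\cos4\pi\xi$ with respect to the weight $|\Theta|^4$. It follows that
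\[
\partial_\delta\log Q|_{\delta=0}=c_1\cos4\pi\xi,\qquad c_1=\big(1+\tfrac1{2\pi}\big)e^{-\pi}-\big(2+\tfrac1{2\pi}\big)e^{-2\pi}>0 .
\]
At $\delta=0$ the value $Q_0$ of $Q$ is independent of $\xi$. So at the origin
\[
\partial_s\partial_\delta\partial_\xi U=-c\sin4\pi\xi,\qquad c=\pi(2\kappa^2-1)Q_0c_1\neq0 .
\]

\emph{The term in $\epsilon$.} Let $s=\delta=0$, and denote $\partial_\epsilon|_{\epsilon=0}$ by a dot. We have $\dot\zeta'=-v$, and the normalized minimizer at $\epsilon=0$ has $\psi^2=\sqrt2\,e^{-2\pi(x-\xi)^2}$. Differentiating \eqref{eq:1d} and integrating by parts gives
\begin{align*}
\dot\lambda_1&=\int_\R v\big(8\pi^2(x-\xi)^2-2\pi\big)\psi^2+8\pi^2\int_\R(x-\xi)\dot\zeta\,\psi^2\\
&=\tfrac12\int_\R v\,(\psi^2)''-2\pi\int_\R\dot\zeta\,(\psi^2)'=\int_\R\big(\tfrac12v''-2\pi v\big)\psi^2 .
\end{align*}
The linear map $v\mapsto\dot\lambda_1$ multiplies the $k$-th Fourier mode by $-2\pi(\pi k^2+1)e^{-\pi k^2/2}$, which is nonzero. So we can choose $v$ with $\dot\lambda_1=V$.

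Finally, $\partial_\xi U$ vanishes when $\delta=\epsilon=0$, by translation invariance in $x$. It also vanishes when $s=\epsilon=0$, since then $\lambda_1=2\pi$. So at $\epsilon=0$ it is $s\delta$ times a smooth function, and Taylor's theorem gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{M:example}]
(1) Take $\epsilon=0$ and a small $\delta\neq0$. Then $\lambda_1$ is constant, so \eqref{eq:nec} holds at every point of $\T$. By \eqref{eq:expansion}, $\partial_\xi U\neq0$ for $\xi$ near $\frac18$ and small $s>0$. By Lemmas~\ref{lem:S} and~\ref{lem:simple}, the connections with $\xi=\frac18$ give no bifurcation point at $\lambda_1$.

(2) Write $\theta=4\pi\xi$, and choose $V$ with $V'(\xi)=-\sin\theta-\frac12\cos2\theta$. For small $r>0$ take $\delta=-r\operatorname{sign}(c)$ and $\epsilon=|c|r^2$. For $s=\sigma r$ with $\sigma\in[0,2]$, formula \eqref{eq:expansion} becomes
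\[
\epsilon^{-1}\partial_\xi U=H(\sigma,\theta)+O(r),\qquad H(\sigma,\theta)=(\sigma-1)\sin\theta-\tfrac12\cos2\theta .
\]
On each of the three sets
\[
\{\sigma=0,\ \sin\theta\geqslant0\},\qquad\{\sin\theta=0\},\qquad\{\sigma=2,\ \sin\theta\leqslant0\}
\]
we have $H=\sin^2\theta-|\sin\theta|-\frac12\leqslant-\frac12$. Fix $r$ so small that $\partial_\xi U<0$ on all three.

By Lemma~\ref{lem:simple}, the zeros of $\partial_\xi U$ in $\{0\leqslant\sigma\leqslant2,\ \sin\theta\leqslant0\}$ form a compact subset $Z$ of $\cS$, on which $\mu<4\pi$. It is open in $\cS$, because there are no zeros on the second and third sets. It contains every point of $\cS$ with $s=0$ and $\mu<4\pi$, because there are no zeros on the first set.

Thus $Z$ and $\cS\setminus Z$ have disjoint images under the blow-down map. This map is proper by Lemma~\ref{lem:S}, so both images are closed, and together they cover $\cM$. Every component of $\cM$ through a point $(\nabla^\alpha,0,\lambda_1(\alpha)/\kappa^2)$ therefore lies in the compact image of $Z$. This includes the components of the branches at $\Lambda_1=\ul_1$.
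\end{proof}

\begin{remark}
The proof of part (1) does not use the factor $S^2$, so it also applies to the torus with the metric $\rho(\rd x^2+\rd y^2)$. Hence for $\kappa^2\neq\frac12$ a one dimensional space of holomorphic sections does not by itself ensure bifurcation from a prescribed constant curvature connection. In this example the connection must also be a critical point of $Q$. No such condition appears in Theorem~1.1 of the arXiv version of \cite{CERS}; we have not used that theorem.
\end{remark}

\end{document}
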